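\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\hF}{\widehat F}
\newcommand{\len}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\QED}{\hfill{\bf QED}\par\medskip}
\begin{document}

\centerline{\bf Baxter equation and completeness of separated variables}
\centerline{\bf for quantum integrable models related to $U_q(\widehat{sl}_N)$}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We construct separated variables for the
$U_q(\widehat{sl}_N)$ models, prove that they satisfy the Baxter equation,
and prove that their symmetric functions form exactly the skew field of
reduced observables. This holds for all $N$, all degrees of the L-operator
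and all $q^2\neq1$. We prove the same for the Yangian, where no reduction is
needed.

\section{Introduction.}

In the paper \cite{Sm} Smirnov extended to all $N$ the separation of variables
found by Sklyanin for $N=2,3$ \cite{Sk1,Sk2}. Starting from an $N\times N$
L-operator of degree $n$ he obtained
$$g=\tfrac12(N-1)(Nn-2)$$
mutually commuting pairs $(z_j,w_j)$ with $w_jz_j=q^2z_jw_j$. He left two
problems open. One is to derive the Baxter equation. The other is to express
the observables, after a reduction, through the separated variables. We solve
both.

Classically the two statements are well understood; see \cite{SZ}. The pairs
$(z_j,w_j)$ are points of the spectral curve. They determine the curve, and
they determine the L-operator up to conjugation by a diagonal matrix.

In the quantum case the Baxter equation was obtained for $N=2,3$ in
\cite{Sk1,Sk2}, and the reduction for $N=2$ in \cite{Sm0}. Conversely,
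separated equations produce commuting Hamiltonians \cite{ER,BT}; the
reconstruction of the L-operator is raised as a problem in \cite{BT}. Chervov
and Talalaev \cite[Conjecture 2]{CT} conjectured that separated variables exist
in an algebraic extension of the skew field of observables, satisfy the quantum
characteristic equation, and generate this extension together with the centre.
Chervov and Falqui \cite{CF} stated the conjecture for the Yangian of $gl_N$,
$N>3$. Later work concerns mostly bases of representations \cite{GLS,MN,RV1}.
The closest result is that of Ryan and Volin \cite{RV2}. For rational chains in
finite-dimensional representations they factorize the wave functions and build
conjugate momenta from Q-operators. The skew fields of truncated Yangians and of
$U_q(gl_N)$ were described in \cite{FMO,FH} by means of Gelfand--Tsetlin
variables, which belong to a degenerate limit of the Hamiltonians.

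Our results concern the universal algebra. Let $t_k(x)$ be the trace of the
$k$-th quantum exterior power of the L-operator. Let $F^0$ be the skew field of
observables invariant under diagonal conjugation. In an extension of $F^0$ of
degree $g!$ we construct commuting pairs $(z_j,w_j)$ as above such that
$$\sum_{k=0}^N(-1)^k\,t_k(z_j)\,w_j^{N-k}=0,\qquad
F^0=Z(z_1,w_1,\dots,z_g,w_g)^{S_g}$$
(Theorems 1--4). Here $Z$ is an explicit central subfield, and the pairs satisfy
no further relations over $Z$. Roots of unity are allowed. Theorem 5 gives the
same for the whole skew field of the Yangian, which proves the conjecture of
\cite{CT} in that case.

Several ingredients are borrowed. Our operator $B(x)$ is the trigonometric
version of the product of minors proposed in \cite{GLS}. Its Gelfand--Tsetlin
leading term was noticed in \cite{RV1}. The dressing by R-matrices and the
definition of $w_j$ through two vectors $X,Y$ follow \cite{Sm}. Lemma 4(a) is a
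Cramer rule of the kind studied in \cite{CF,CFRS}. The formulas for $B$ in
\cite{Sm,CF,GLS} are expected, but not known, to agree \cite{LM}. We do not
compare them, and we prove all commutation relations afresh. The main new tool
is an absolute value on the observables for which the zeros of $B$ have
different sizes. It allows us to define $(z_j,w_j)$ as the common zeros of a
column of quantum cofactors.

\section{Separation of variables.}

Fix $N=m+1\ge2$, $n\ge1$ and $q\in\mathbb C^*$ with $q^2\ne1$. Let $V$ have the
basis $e_0,\dots,e_m$, and let $U$ be spanned by $e_1,\dots,e_m$. The R-matrix
of \cite{Sm} is
$$R(x,u)\,e_i\otimes e_j=q^{-\delta_{ij}}(x-u)\,e_i\otimes e_j
+(q-q^{-1})\,\theta_{ij}\,e_j\otimes e_i,$$
where $\theta_{ij}=x$ for $i\le j$ and $\theta_{ij}=u$ for $i>j$. The algebra
$\A$ is generated by the coefficients of a polynomial matrix $L(x)$ subject to
\begin{equation}\label{RLL}
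R(x,u)L_1(x)L_2(u)=L_2(u)L_1(x)R(x,u).
\end{equation}
Write $L_{ab}\len p$ for the coefficient of $x^r$ in $L_{ab}(x)$, where
$p=b-a+Nr$ is called the {\it length}. The generators are those with
$0\le p\le Nn$, and all other symbols $L_{ab}\len p$ are zero. This is the form
of the L-operator used in \cite{Sm}. Dividing (\ref{RLL}) by $x-u$ and expanding
in $u/x$ we get the equivalent relations
\begin{multline}\label{rel}
q^{-\delta_{ac}}L_{ab}\len pL_{cd}\len{p'}
-q^{-\delta_{bd}}L_{cd}\len{p'}L_{ab}\len p\\
=(q-q^{-1})\Big(\sum_{v\le p'}-\sum_{v\ge p}\Big)
L_{cb}\len vL_{ad}\len{p+p'-v},
\end{multline}
for $p\equiv b-a$ and $p'\equiv d-c$ modulo $N$. They preserve the multiset of
row indices and the multiset of column indices. In particular $\A$ is graded by
the {\it weight} ${\rm wt}\,L_{ab}=\epsilon_a-\epsilon_b$. By (\ref{rel}) the
elements $h_a=L_{aa}\len0$ and $h'_a=L_{aa}\len{Nn}$ commute with a homogeneous
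element up to a power of $q$ that is linear in its weight.

Assign to the generators the real degrees
$$\deg L_{ab}\len p=-p^2-Hb+\varepsilon_{a,p},\qquad
|\varepsilon_{a,p}|<1/(4N).$$
Here $H$ is large, and the $\varepsilon_{a,p}$ are chosen to make the degrees
linearly independent over $\mathbb Q$.

\head{Lemma 1.} The ordered monomials in the generators form a basis of $\A$.
Let $\deg f$ be the largest degree of a monomial occurring in $f$. Then
$|f|=e^{\deg f}$ is a multiplicative non-archimedean absolute value.

\pf For $p\le p'$ only the terms with $v<p$ or $v>p'$ survive in (\ref{rel}),
and for them $v^2+(p+p'-v)^2\ge p^2+p'^2+2$. So two generators commute up to a
power of $q$, modulo products of lower degree. Hence the ordered monomials span,
and it remains to prove their independence.

Consider a matrix with lengths $0$ and $1$ only, that is, the L-operator of
\cite{BKMS}. Call its coefficients in row $a$ by $\xi_a$ and $\xi'_a$,
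$a\in\mathbb Z/N$. For this matrix (\ref{rel}) only says that they commute up to
powers of $q$. The product of $Nn$ commuting copies of it satisfies (\ref{RLL}),
so $\A$ maps to a quantum affine space. Give $\xi'^{(i)}_a$, from the $i$-th
copy, the degree $-i$, and give $\xi_a^{(i)}$ the degree $0$. The top term of
the image of $L_{ab}\len p$ is
$$\xi'^{(1)}_a\cdots\xi'^{(p)}_{a+p-1}\ \xi^{(p+1)}_{a+p}\cdots\xi^{(Nn)}_{a+p}.$$
It contains a variable, $\xi'^{(p)}_{a+p-1}$ or (for $p=0$) $\xi^{(1)}_a$, which
occurs in the top term of no other generator of length $\le p$. So different
ordered monomials have different top terms.\QED

Thus $\A$ is a domain of polynomial growth, and therefore has a skew field of
fractions $F$. Let $F^0\subset F$ be the skew field generated by the elements of
weight zero. These are the {\it reduced observables}. It contains every quotient
of two elements of equal weight. Let $\hF$ be the completion of $F$, and let
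$\hF^0$ be the closure of $F^0$ in it.

We turn to quantum minors. Put $x_i=q^{-2i}x$. Let $\bigoplus\Lambda^k$ be the
algebra with $e_i\wedge e_i=0$ and $e_j\wedge e_i=-q\,e_i\wedge e_j$ for $i<j$.
Let $e_J$ be the increasing product over $J$, and put $e_*=e_{\{1,\dots,m\}}$.
For disjoint $S,J$ we have $e_S\wedge e_J=(-q)^{(S,J)}e_{S\cup J}$, where
$(S,J)$ counts the pairs $s\in S$, $j\in J$ with $s>j$. Define
$\Delta_{s,k}:\Lambda^{s+k}\to\Lambda^s\otimes\Lambda^k$ by
$\Delta_{s,k}e_I=\sum_{I=S\sqcup J}(-q)^{(S,J)}e_S\otimes e_J$. Iterating this
map embeds $\Lambda^k$ into $V^{\otimes k}$. The matrices $L^{(k)}(x)$ of quantum
minors $L^I_J(x)$, with $L^{(1)}=L$, satisfy the Laplace expansions
\begin{equation}\label{Lap}
\begin{aligned}
L^{(k+s)}(x)(\alpha\wedge\alpha')&=L^{(k)}(x_s)\alpha\wedge L^{(s)}(x)\alpha',\\
\Delta_{s,k}\,L^{(k+s)}(x)&=\big(L^{(s)}(x)\otimes L^{(k)}(x_s)\big)\Delta_{s,k};
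\end{aligned}
\end{equation}
see \cite[\S4]{MRS}, with $q$ inverted. Coefficients are always multiplied in
the order written. Lemma 1 holds over $\mathbb C[q^{\pm1}]$ as well, so these
identities specialize to roots of unity. In particular
\begin{equation}\label{row}
L^I_J(x)=\sum_{\pi\in S_k}(-q)^{\ell(\pi)}
L_{i_1j_{\pi(1)}}(x_0)\cdots L_{i_kj_{\pi(k)}}(x_{k-1}).
\end{equation}
Put $t_k(x)={\rm tr}\,L^{(k)}(x)$. On $U^k=\Lambda^kU$ write
$$L^{(k)}(x)=d_k(x)+e_0\wedge b_k(x),\qquad
d_k:U^k\to U^k,\quad b_k:U^k\to U^{k-1}.$$
The second formula in (\ref{Lap}) gives
\begin{equation}\label{db}
\begin{aligned}
\big(d_s(x)\otimes b_k(x_s)\big)\Delta_{s,k}&=(-q)^s\Delta_{s,k-1}b_{s+k}(x),\\
\big(b_s(x)\otimes b_k(x_s)\big)\Delta_{s,k}&=0.
\end{aligned}
\end{equation}

\head{Lemma 2.} There are matrices $R_{kl}(x,u)$ on $\Lambda^k\otimes\Lambda^l$
which preserve the multiset of indices, whose denominators are products of
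factors $x-q^{2i}u$, and which have the following properties.

(a) $R_{kl}L^{(k)}(x)L^{(l)}(u)=L^{(l)}(u)L^{(k)}(x)R_{kl}$. The inverse of
$R_{kl}(x,u)$ is $R_{lk}(u,x)$, acting in the same two spaces.

(b) $R_{kl}$ fixes $e_I\otimes e_J$ whenever $I\subset J$ or $J\subset I$.

(c) Let $r_{kl}$ be the restriction of $R_{kl}$ to $U^k\otimes U^l$. Then
$R_{kl}$ acts on $(e_0\wedge U^{k-1})\otimes(e_0\wedge U^{l-1})$ as
$r_{k-1,l-1}$.

(d) $R_{1l}(x,u)R_{1l}(x_1,u)\Delta_{1,1}
=\rho(x,u)^{\delta_{l1}}\Delta_{1,1}R_{2l}(x,u)$. Here the two factors on the
left act in the first and second copy of $V$, and
$$\rho(x,u)=\frac{q^{-1}x-qu}{x-u}.$$

\pf The matrix $\bar R=R/(qx-q^{-1}u)$ fixes $e_i\otimes e_i$, satisfies the
Yang--Baxter equation, and has $\bar R_{12}(x,u)\bar R_{21}(u,x)=1$. On
$V^{\otimes k}\otimes V^{\otimes l}$ put
$$\cR_{kl}=\cR^{(l)}\cdots\cR^{(1)},\qquad
\cR^{(j)}=\bar R_{1j'}(x_0,u_{j-1})\cdots\bar R_{kj'}(x_{k-1},u_{j-1}).$$
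By (\ref{Lap}) each $\cR^{(j)}$ preserves $\Lambda^k$ in the first group of
factors. In the same way $\cR_{kl}^{-1}$ preserves $\Lambda^l$ in the second
group. So $\cR_{kl}$ acts on $\Lambda^k\otimes\Lambda^l$ and satisfies (a).

For $a\in I$ the vector $e_I\otimes e_a$ is an eigenvector of $\cR_{k1}$. Read
off a component of its image with $e_a$ in the first place. The factor acting
last has output $e_a\otimes e_a$, and hence the same input. So the other factors
act by their diagonal terms, and the eigenvalue is
$\prod_{i=1}^{k-1}(x_i-u)/(qx_i-q^{-1}u)$, independently of $I$ and $a$.
Therefore $\cR_{kl}$ acts by one scalar on all $e_I\otimes e_J$ with
$J\subset I$, and by inversion also for $I\subset J$. Dividing by this scalar we
get $R_{kl}$ with (a) and (b).

Statement (d) holds up to a scalar by construction. For $l=1$ the scalar is the
eigenvalue just found, with $k=2$. For $l\ge2$ it is $1$, as one sees on
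$e_I\otimes e_J$ with $I\subset J$.

For (c), read off the component of the image with $e_0$ in the last place of
both groups. On this component $\cR^{(l)}$, which acts last, is a scalar, and
the incoming $e_0$ of the second group must be in the place $l'$. So for $j<l$
the place $j'$ carries vectors of $U$ before and after $\cR^{(j)}$. Inside
$\cR^{(j)}$ the factor $\bar R_{kj'}$ acts first, and it can leave $e_0$ in the
place $k$ only by its diagonal term. The remaining factors form $\cR_{k-1,l-1}$.
Thus (c) holds up to a scalar, which is $1$ by (b).\QED

By (a) the coefficients of all $t_k$ commute, and by (b) those of $t_N$ are
central. Let $Z$ be the field generated by the $h_a$, the $h'_a$ and the
coefficients of $t_N$. It is central in $\hF^0$. It is generated by $Nn+2N-1$
elements, since the two extreme coefficients of $t_N$ are multiples of
$\prod h_a$ and $\prod h'_a$. Note also that $r_{kl}=1$ if $k$ or $l$ equals $0$
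or $m$.

\head{Definition 1.} Put $C_{m+1}=e_*$ and, for $1\le k\le m$,
\begin{align*}
C_k(x)&=b_k(x)b_{k+1}(x)\cdots b_m(x)\,e_*,\\
C_k^l(x|u)&=b_k(x)r_{kl}(x,u)\ b_{k+1}(x)r_{k+1,l}(x,u)\cdots
b_m(x)r_{ml}(x,u)\,e_*.
\end{align*}
Both are vectors in $U^{k-1}$, and the second is also an operator in an
additional space $U^l$. Put $B=C_1$ and $B^l=C_1^l$. For $m\ge2$ put $X=C_2$,
$X^l=C_2^l$ and
$$Y(x)=\eta(x)C_3(x),\qquad Y^l(x|u)=\eta(x)r_{2l}(x,u)C_3^l(x|u),$$
where $\eta(x)=-q^{-1}\big(1\otimes b_1(x_1)\big)\Delta_{1,1}:U^2\to U$. For
$m=1$ put $X=d_1$ and $Y=1$.
\medskip

For $m\ge2$, (\ref{db}) gives $d_1\eta=b_2$ and $b_1\eta=0$. Hence
\begin{equation}\label{XY}
d_1Y=X,\qquad d_1Y^l=X^l,\qquad b_1Y=0,\qquad b_1X=B,
\end{equation}
all with the argument $x$.

\head{Lemma 3.} We have
\begin{equation}\label{CC}
C_l^{k-1}(u|x)\,C_k(x)=r_{k-1,l-1}(x,u)\,C_k^{l-1}(x|u)\,C_l(u).
\end{equation}
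For $m\ge2$, with $r=r_{11}(x,u)$, we have
\begin{gather}
B^1(u|x)X(x)=X(x)B(u),\qquad
B^1(u|x)Y(x)=\rho(x,u)^{-1}Y(x)B(u),\label{BX}\\
\begin{aligned}
X^1(u|x)X(x)&=r\,X^1(x|u)X(u),\\
X^1(u|x)Y(x)&=Y^1(x|u)X(u),\\
r\,Y^1(u|x)Y(x)&=Y^1(x|u)Y(u).
\end{aligned}\label{XX}
\end{gather}

\pf Apply Lemma 2(a) to $U^k\otimes U^l$ and take the part containing $e_0$
twice. By Lemma 2(c),
\begin{equation}\label{bb}
r_{k-1,l-1}(x,u)\,b_k(x)b_l(u)=b_l(u)b_k(x)\,r_{kl}(x,u).
\end{equation}
Descending induction on $k$ gives
$b_l(u)C_k^l(x|u)=r_{k-1,l-1}C_k^{l-1}(x|u)b_l(u)$. Now (\ref{CC}) follows by
descending induction on $l$, because $r_{l,k-1}(u,x)$ cancels $r_{k-1,l}(x,u)$.
This includes the first formulas in (\ref{BX}) and (\ref{XX}).

Next, the inverse of Lemma 2(d), followed by (\ref{bb}) for $b_l(u)$ and
$b_1(x_1)$, gives
$$\eta(x)\,b_l(u)r_{l2}(u,x)=\rho(x,u)^{\delta_{l1}}\,b_l(u)r_{l1}(u,x)\,\eta(x).$$
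Hence
\begin{equation}\label{eta}
\eta(x)\,C_l^2(u|x)=\rho(x,u)^{\delta_{l1}}\,C_l^1(u|x)\,\eta(x).
\end{equation}
Multiplying (\ref{CC}) with $k=3$ and $l=1,2$ by $\eta(x)$ we obtain the second
formulas in (\ref{BX}) and (\ref{XX}).

By (\ref{eta}) and (\ref{CC}) with $k=l=3$, the last formula in (\ref{XX})
reduces to
\begin{equation}\label{ee}
r\,\eta(u)r_{21}(u,x)\eta(x)r_{22}(x,u)=\eta(x)r_{21}(x,u)\eta(u).
\end{equation}
Number by $1,2,3,4$ the copies of $U$ with parameters $x,x_1,u,u_1$. Let
$r^{ij}$ be $r_{11}$ acting in the copies $i,j$, so that $r=r^{13}$. Let $b^2$,
$b^4$ be $b_1$ in the copies $2,4$, and let
$\Delta=\Delta_{1,1}\otimes\Delta_{1,1}$. Lemma 2(d) gives
\begin{align*}
q^2\eta(x)r_{21}(x,u)\eta(u)&=\rho(x,u)^{-1}\,r^{13}b^2b^4r^{23}\Delta,\\
q^2\eta(u)r_{21}(u,x)\eta(x)&=\rho(u,x)^{-1}\,r^{31}b^4b^2r^{41}\Delta,\\
\Delta\,r_{22}(x,u)&=\rho(u,x)\rho(u,x_1)\,r^{14}r^{13}r^{24}r^{23}\Delta.
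\end{align*}
Now (\ref{ee}) follows from $r^{ij}r^{ji}=1$, from $b^4b^2r^{24}=b^2b^4$, and
from $\rho(u,x_1)\rho(x,u)=1$.\QED

Variables are always substituted from the right: $f(z)=\sum f_rz^r$ for
$f=\sum f_rx^r$. If $f(z)=0$, then every left multiple of $f$ vanishes at $z$.
We write $z^+=q^2z$.

\head{Theorem 1.} The coefficients of $B(x)$ commute, and
$$B(x)=\beta\prod_{j=1}^g(x-z_j),\qquad z_j\in\hF^0,$$
where $\beta,z_1,\dots,z_g$ commute and the numbers $|z_j|$ are nonzero and
distinct. Moreover $t_N(z_j)\neq0$.

\pf Commutativity is (\ref{CC}) with $k=l=1$.

We first find the degrees of the coefficients of a minor. A term in the
coefficient of $x^r$ in (\ref{row}) is a product
$\prod_{i\in I}L_{i,j(i)}\len{p_i}$. Encode it by the $N$-periodic bijection
$\pi:I+N\mathbb Z\to J+N\mathbb Z$ with $\pi(i)=i+p_i$. Suppose that $i<i'$ and
$\pi(i)>\pi(i')$. Exchange these two values periodically. Then $r$ is unchanged,
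the new lengths lie between the old ones, and $\sum p_i^2$ drops by at least $2$.
Enumerate the two sets increasingly as $(i_s)$ and $(j_s)$, extending the
numbering of $I$ and $J$. The only increasing bijection with the given $r$ is
$\pi_r(i_s)=j_{s+r}$. We conclude:

\smallskip\noindent$(*)$ {\it If a coefficient of a minor contains at least one
term, then it is nonzero, and its degree is that of the term $\pi_r$.}
\smallskip

The sum $\Sigma(r)=\sum_{s=1}^k(j_{s+r}-i_s)^2$ satisfies
$$\Sigma(r+1)-2\Sigma(r)+\Sigma(r-1)
=2\sum_{s=1}^k(j_{s+r}-j_{s+r-1})(i_s-i_{s-1})\ge2.$$
So for a minor $f=\sum f_rx^r$ the {\it slopes} $|f_r|/|f_{r+1}|$ increase
strictly. Apply this to
$$G_k=L^{\{0,\dots,k-1\}}_{\{1,\dots,k\}}\quad(1\le k\le m),\qquad G_N=t_N.$$
For $k\le m$ the lengths of $\pi_r$ lie in $[0,Nn]$ when $0\le r\le kn-1$, so
$G_k$ has $kn-1$ slopes. Likewise $G_N$ has $Nn$ slopes. The logarithm of a slope
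of $G_k$ involves degrees of generators from the row $k-1$ and from no later row.
By linear independence the slopes of different $G_k$ are different. By Gauss's
lemma $G=G_1\cdots G_m$ therefore has $\sum_{k\le m}(kn-1)=g$ strictly increasing
slopes, namely those of its factors.

Now $B=\sum\prod_{k=1}^mL^{\{0\}\cup J_{k-1}}_{J_k}$, where the sum is over
subsets $J_k\subset\{1,\dots,m\}$ with $k$ elements. Every summand has degree at
most $g$ in $x$. The summand $G$ has a smaller sum of column indices than any
other. So for large $H$ the coefficients of $B$ and of $G$ have equal absolute
values. The closed subfield generated by the coefficients of $\beta^{-1}B$ is
commutative and complete, and it lies in $\hF^0$. By the Newton polygon theorem
$\beta^{-1}B$ splits in it, and the $|z_j|$ are the slopes. None of them is a
slope of $t_N$, so one term of $t_N(z_j)$ dominates the others.\QED

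To find $w_j$ we use polynomials in two central variables $x,y$, and the operator
$\sigma f(x,y)=y\,f(x_1,y)$. For a map $f$ defined on $\Lambda^k$ put
$$f^{[s]}e_I=\sum_{I=S\sqcup J,\ |S|=s}(-q)^{(S,J)}\,fe_J\wedge e_S.$$

\head{Definition 2.} Put
\begin{align*}
\psi&=\sum_{s=0}^m(-y)^s(-q)^{-s(m-s)}L^{(m-s)}(x_s)^{[s]}e_*,\\
P&=\sum_{s=0}^N(-y)^s\,t_{N-s}(x_s).
\end{align*}
Define the cofactors $\psi_a$ by $e_a\wedge\psi=\psi_a\,e_0\wedge e_*$. Let
$\I\subset\hF[x,y]$ be the smallest $\sigma$-stable left $\hF[x]$-submodule which
contains $\psi_0,\dots,\psi_m$.
\medskip

Explicitly, with $J\subset\{1,\dots,m\}$, $s=m-|J|$ and $a\ge1$,
\begin{equation}\label{psi}
\begin{aligned}
\psi_0&=\sum_J(-y)^sL^J_J(x_s),\\
\psi_a&=\sum_{J\ni a}(-y)^s(-q)^{|J\cap[1,a]|}
L_J^{\{0\}\cup J\setminus\{a\}}(x_s).
\end{aligned}
\end{equation}
Let $\mathcal M$ be the left span of the monomials $x^ry^{m-k}$ with
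$1\le k\le m$ and $0\le r\le kn-1$. It contains $\psi_1,\dots,\psi_m$. Call such
a monomial {\it top} if $r=kn-1$, and {\it standard} otherwise. There are $g$
standard monomials. For $f=\sum f_{rs}x^ry^s\in\mathcal M$ put
$$\phi_b(f)=\sum_sf_{0s}\,h_b^s,\qquad
\phi'_b(f)=\sum_sq^{-ns(s-1)}f_{(m-s)n-1,\,s}\,(h'_b)^s.$$

\head{Lemma 4.} (a) We have
\begin{equation}\label{Cr}
\sum_cL_{c0}(x_m)\psi_c=\sigma\psi_0+P,\qquad
\sum_cL_{ca}(x_m)\psi_c=q^{-1}\sigma\psi_a\quad(a\ge1).
\end{equation}

(b) $P$, $B$ and the components of $X-yY$ belong to $\I$.

(c) Let $a,b\ge1$. Then $\phi_b(\psi_a)=0$ for $b>a$, and $\phi'_b(\psi_a)=0$ for
$b<a$. Both are nonzero for $b=a$.

\pf (a) The left sides are the coefficients of $L(x_m)e_a\wedge\psi$. By the
first formula in (\ref{Lap}) they equal
$$\sum_{J\not\ni a}(-y)^s(-q)^{|J\cap[1,a]|}L^{J\cup\{0\}}_{J\cup\{a\}}(x_s).$$
Compare this with (\ref{psi}).

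(b) For $P$ use (a). For $m=1$ we have $\psi_0=X-yY$ and $\psi_1=-qB$. Let
$m\ge2$. The first formula in (\ref{Lap}) gives, for $\alpha\in U^{k-1}$ and
$\alpha'\in U^s$,
$$b_{k-1+s}(x)(\alpha\wedge\alpha')=b_{k-1}(x_s)\alpha\wedge d_s(x)\alpha'
+(-q)^{k-1}d_{k-1}(x_s)\alpha\wedge b_s(x)\alpha',$$
where $b_0=0$. Together with (\ref{db}) this yields, for $s\ge1$,
\begin{equation}\label{van}
b_{k-1+s}(x)\,b_k(x_s)^{[s]}=(-q)^s\,b_{k-1}(x_s)^{[s]}\,b_{k+s}(x).
\end{equation}
The components of the vector
$$\chi=\sum_{s<m}(-y)^s(-q)^{-s(m-s)}b_{m-s}(x_s)^{[s]}e_*$$
are constant multiples of $\psi_1,\dots,\psi_m$. Multiply $\chi$ on the left by
$b_2(x)\cdots b_{m-1}(x)$ and use (\ref{van}) repeatedly. The term $s=0$ gives
$X$, the term $s=1$ gives $-yY$, and the terms $s\ge2$ vanish. Finally,
$b_1(X-yY)=B$ by (\ref{XY}).

(c) We use (\ref{row}). The matrix $L(0)$ is upper triangular, so in the minors
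of $\psi_a$ at $x=0$ every row $b>a$ contributes its diagonal entry. Adding such
a $b$ to $J$ multiplies the minor on the right by $h_b$. So the terms $J$ and
$J\cup\{b\}$ cancel in $\phi_b(\psi_a)$.

In the top coefficients the rows $1,\dots,m$ are lower triangular, so every row
$b$ with $1\le b<a$ contributes its diagonal entry. The shifts of $x$ contribute
$q^{2s+ns(s-1)}$, up to a factor independent of $s$. Apart from this, adding $b$
to $J$ multiplies the term on the right by $(-q)^2h'_b$. One factor $-q$ comes
from (\ref{psi}) and the other from the inversion with the row $0$. So the terms
$J$ and $J\cup\{b\}$ cancel in $\phi'_b(\psi_a)$.

For $b=a$ the term $J=\{1,\dots,m\}$ is the only one in which the column $a$
occurs once. It contains an extreme coefficient of
$L_{0a}\prod_{c\ne0,a}L_{cc}$, and so it is nonzero by $(*)$.\QED

For $wz=z^+w$ put $f(z,w)=\sum f_{rs}w^sz^r$.

\head{Theorem 2.} There are nonzero $w_j\in\hF^0$ with $w_jz_j=z_j^+w_j$ such
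that $\I$ consists of the polynomials vanishing at all $(z_j,w_j)$. The
$g\times g$ matrix of the values of the standard monomials at these points is
invertible. We have
\begin{equation}\label{w}
X(z_j)=Y(z_j^+)\,w_j,\qquad Y(z_j^+)\ne0,
\end{equation}
and the Baxter equation
\begin{equation}\label{Bax}
\sum_{k=0}^N(-1)^k\,t_k(z_j)\,w_j^{N-k}=0.
\end{equation}

\pf Put $Q=\hF[x,y]/\I$. By (\ref{Cr}), $\I$ is spanned over $\hF[x]$ by
$\psi_1,\dots,\psi_m$ and the $\sigma^i\psi_0$, $i\ge0$. Up to sign,
$\sigma^i\psi_0$ is monic in $y$ of degree $m+i$. So $Q$ is the quotient of
$\bigoplus_{s<m}\hF[x]y^s$ by the $\hF[x]$-span of $\psi_1,\dots,\psi_m$. By
Lemma 4(c) the matrix $(\phi'_b(\psi_a))$ is invertible. Hence so is the matrix
of the top coefficients of $\psi_1,\dots,\psi_m$. Division with remainder now
shows that $\psi_0,\dots,\psi_m$ are independent over $\hF[x]$ and that the
standard monomials form a basis of $Q$. Thus $\dim Q=g$.

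Both $x$ and $\sigma$ act $\hF$-linearly on $Q$, and $x\sigma=q^2\sigma x$. Let
$v$ be the class of $1$. Since $B(x)v=0$, Lagrange interpolation gives
$v=\sum v_j$ with $xv_j=z_jv_j$. Put $Q_j=\sum_i\hF\sigma^iv_j$. These spaces are
stable under $x$ and $\sigma$, and their sum is $Q$.

If $x$ acts on a vector by $\lambda$, then it acts on the multiples of this
vector by conjugates of $\lambda$. So $|\lambda|$ is an invariant of the simple
$\hF[x]$-module which the vector spans. Each $Q_j$ is a sum of such modules with
the invariant $|z_j|$. Hence $Q=\bigoplus Q_j$.

The component in $Q_j$ of the relation $X(x)v=Y(x)\sigma v$ is
$$X(z_j)\,v_j=Y(z_j^+)\,\sigma v_j.$$
Here $Y(z_j^+)\neq0$. This is trivial for $m=1$. For $m\ge2$, $B=b_1d_1Y$ is a
left multiple of $Y$, and $B(z_j^+)\ne0$ because $q^2\ne1$ and the $|z_i|$ are
distinct. So $\sigma v_j=w_jv_j$ for some $w_j$, and $\dim Q_j\le1$. Since
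$\dim Q=g$, the $v_j$ form a basis of $Q$.

This gives (\ref{w}). The relation $x\sigma v_j=q^2\sigma xv_j$ gives
$w_jz_j=z_j^+w_j$. The class of any $f$ is $\sum_jf(z_j,w_j)v_j$, which proves
the statements about $\I$ and the standard monomials. Corresponding components of
$X$ and $Y$ have equal weights, so $w_j\in\hF^0$ by (\ref{w}). The equation
$P(z_j,w_j)=0$ is (\ref{Bax}). Finally $w_j\ne0$, because $t_N(z_j)\ne0$.\QED

In (\ref{Bax}) the Hamiltonians stand on the left. On a common eigen-covector
they become numbers, and (\ref{Bax}) becomes a difference equation in the single
variable $z_j$.

\head{Theorem 3.} We have
$$w_iz_j=q^{2\delta_{ij}}z_jw_i,\qquad w_iw_j=w_jw_i,\qquad
w_j\beta=q^{-1}\beta w_j.$$

\pf Let $(z,w)$ be one of the pairs, and assume first that $m\ge2$. For any
polynomial matrix $\Omega(x)$, (\ref{w}) implies
\begin{equation}\label{Om}
(\Omega X)(z)=(\Omega Y)(z^+)\,w.
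\end{equation}
Clearing denominators, we may also allow factors $(x-q^{2i}u)^{-1}$ in $\Omega$.
Here $u$ is an indeterminate, or an element which commutes with $z,w$ and has
$|u|\neq|z|$. Take $\Omega=B^1(u|x)$, use (\ref{BX}), and cancel $Y(z^+)$. We get
\begin{equation}\label{wB}
wB(u)w^{-1}=q^{-1}\,\frac{u-z^+}{u-z}\,B(u).
\end{equation}
The leading coefficient gives the relation with $\beta$. Conjugation by $w$ is an
isometry. By (\ref{wB}) it maps into itself the closed commutative field
generated by the coefficients of $\beta^{-1}B$. So it sends $z_i$ to the root of
the right side which has the absolute value $|z_i|$. This proves the relations
between the $w$'s and the $z$'s.

Let $(z',w')$ be another pair. A subscript will show the values substituted for
$x$ and $u$. Put $W=[Y^1(x|u)Y(u)]_{z^+,z'^+}$. Using (\ref{Om}) in each
variable, and the last two formulas in (\ref{XX}), we find
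\begin{align*}
[X^1(u|x)X(x)]_{z,z'}&=[X^1(u|x)Y(x)]_{z^+,z'}\,w\\
&=[Y^1(x|u)X(u)]_{z^+,z'}\,w=W\,w'w,\\
[rX^1(x|u)X(u)]_{z,z'}&=[rX^1(x|u)Y(u)]_{z,z'^+}\,w'
=[rY^1(u|x)X(x)]_{z,z'^+}\,w'\\
&=[rY^1(u|x)Y(x)]_{z^+,z'^+}\,ww'=W\,ww'.
\end{align*}
The left sides agree by the first formula in (\ref{XX}). It remains to see that
$W\ne0$. By (\ref{XY}) and (\ref{BX}),
$$b_1(x)\,r\,d_1(x)\cdot Y^1(x|u)Y(u)=B^1(x|u)Y(u)=\rho(u,x)^{-1}Y(u)B(x).$$
The value of this left multiple at $(z^+,z'^+)$ is nonzero, since $Y(z'^+)\neq0$
and $B(z^+)\ne0$.

For $m=1$ the argument is that of \cite{Sk1}. Here $w=d_1(z)$, and (\ref{RLL})
contains the relations $[d_1(x),d_1(u)]=0$ and
$$(u-x)B(u)d_1(x)+(q-q^{-1})x\,d_1(u)B(x)=(qu-q^{-1}x)\,d_1(x)B(u).$$
At $x=z$ the second gives (\ref{wB}). At $(z,z')$ the first then gives
$ww'=w'w$.\QED

We come to completeness. Let $\D\subset\hF^0$ be the skew field generated by $Z$
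and all $z_j,w_j$. Let $\mathcal T$ be the abstract quantum torus over $Z$ with
generators $z_j^{\pm1},w_j^{\pm1}$ and the relations between them given in
Theorem 3.

\head{Theorem 4.} The natural map $\mathcal T\to\D$ is injective, so $\D$ is the
skew field of fractions of $\mathcal T$. If $S_g$ permutes the pairs $(z_j,w_j)$,
then
$$F^0=\D^{S_g},\qquad [\D:F^0]=g!.$$
The whole of $F$ is generated by $F^0$ and $\gamma_a=L_{0a}(0)$, $a=1,\dots,m$.

\pf Put $\gamma_0=1$ and $\tilde\psi_a=\gamma_a^{-1}\psi_a$. Let
$\D_1\subset F^0$ be the skew field generated by $Z$ and the coefficients of $P$
and of $\tilde\psi_0,\dots,\tilde\psi_m$.

{\it Step 1: $\D_1\subset\D$.} We show that each of these polynomials is the
unique solution of a left-linear system with coefficients in $\D$.

The coefficients of $x^0$ and $x^{kn}$ in a principal minor of size $k$ lie in
$Z$. So the unknown part of $\psi_0$ is a combination of the standard monomials
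multiplied by $x$. The unknown part of $P$ is a combination of the same
polynomials acted upon by $\sigma$. By Theorem 2, and since $z_j,w_j\neq0$, both
are determined by the vanishing at all $(z_j,w_j)$.

By Theorem 2 the space $\I\cap\mathcal M$ has dimension $m$, so its basis is
$\psi_1,\dots,\psi_m$. By Lemma 4(c) the conditions $\phi_b=0$ for $b>a$ and
$\phi'_b=0$ for $1\le b<a$ single out the line of $\psi_a$ in this space. On this
line $\tilde\psi_a$ is fixed by its coefficient of $y^{m-1}x^0$, which is
$(-1)^mq$.

{\it Step 2: $\D_1=F^0$.} After multiplication by $\gamma_a^{-1}$, (\ref{Cr})
becomes a linear system over $\D_1$ for the coefficients of
$\gamma_a^{-1}L_{ca}(x)\gamma_c$. Its solution is unique, because the $\psi_c$
are independent over $\hF[x]$. Thus
$$L_{ca}\len p\in\gamma_a\D_1\gamma_c^{-1}.$$
View $L_{ca}\len p$ as an arrow from $a$ to $c$. A product of consecutive arrows
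which leads from $a$ to $0$ then lies in $\gamma_a\D_1$.

We prove that every monomial $C$ of weight zero lies in $\D_1$. The induction is
on the number of factors, and then on the degree. Reordering the factors changes
$C$ by a nonzero constant and by monomials of lower degree. The arrows of $C$
form a union of closed paths. So we may assume that $C$ is one closed path,
starting at some $a$. If $a=0$ we are done.

Otherwise let $\gamma$ be the coefficient of $L_{0a}(x)$ of least degree. Then
$C\gamma$ is a path from $a$ to $0$. The element $\gamma C$ is a multiple of
$C\gamma$ plus monomials of lower degree and of weight $\epsilon_0-\epsilon_a$.
By repeated reordering these become a combination of products $C''C'$ of degree
less than $\deg\gamma C$, where $C''$ is a path from $a$ to $0$ and $C'$ has
weight zero. Either $C'$ has fewer factors than $C$, or $C''$ is a coefficient of
$L_{0a}$, and then $\deg C'<\deg C$. In both cases $C'\in\D_1$. So
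$\gamma C\in\gamma_a\D_1=\gamma\D_1$, and $C\in\D_1$.

{\it Step 3: $\mathcal T\to\D$ is injective.} Every nonzero ideal of a quantum
torus meets its centre. If $q$ is not a root of unity, the centre of $\mathcal T$
is the field $Z$, and we are done.

If $q^2$ has order $\ell$, the centre is $Z[z_j^{\pm\ell},w_j^{\pm\ell}]$, and
$\D$ is finite-dimensional over the field $E$ generated by its image. The algebra
$\A$ has $N^2n+N$ generators, and the weights form a lattice of rank $N-1$. So
the absolute values of $F^0\subset\D$ form a group of rank $N^2n+1$. The rank for
$E$ is at least as large, and hence $E$ has transcendence degree at least
$N^2n+1$. But $E$ is generated by $(Nn+2N-1)+2g=N^2n+1$ elements. They are
therefore algebraically independent, and the centre maps injectively.

{\it Step 4: $F^0=\D^{S_g}$.} The group $S_g$ now acts on $\D$. It permutes the
equations of Step 1, so it fixes their solutions. Thus $F^0\subset\D^{S_g}$.

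The classes of $1,x,\dots,x^{g-1}$ form a basis of $Q$, because the $z_j$ are
distinct. The module $\I$ is generated by the $\tilde\psi_a$, so it is defined
over $F^0$. Hence $y-D(x)\in\I$ for some $D\in F^0[x]$, that is, $w_j=D(z_j)$.

Let $\mathcal S$ be the left $F^0$-span of the $g!$ monomials $z^\mu$ with
$0\le\mu_j\le g-j$. The symmetric polynomials in the $z_j$ lie in $F^0$, so
$\mathcal S$ contains all polynomials in the $z_j$. It is stable under right
multiplication by $Z$, by $z_j$, and by $w_j=D(z_j)$. Being finite-dimensional,
it is also stable under inverses. So $\mathcal S=\D$.

The matrix $(\pi(z^\mu))_{\mu,\,\pi\in S_g}$ is invertible, since the $z^\mu$
form a basis of a Galois extension with group $S_g$. It follows that the $z^\mu$
are independent over $F^0$, and that an invariant element $\sum c_\mu z^\mu$
reduces to $c_0$. The last assertion of the theorem holds because the weights of
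the $\gamma_a$ generate the lattice of weights.\QED

Finally we consider the rational case. Let $R(x,u)=x-u+\mathsf P$, where
$\mathsf P$ is the permutation. Let $\mathcal Y$ be generated by the coefficients
of a matrix $T(x)=x^n\cdot1+\cdots$ satisfying (\ref{RLL}). This is the Yangian of
$gl_N$ truncated at level $n$. The ordered monomials in its $N^2n$ generators
form a basis \cite[\S3]{BK}. Put $L(x)=T(x)K$, where $K$ is an invertible
numerical matrix with $Ke_b=e_{b-1}$ for $b\ge1$. Every invertible twist with a
cyclic vector, in particular every one with distinct eigenvalues, is conjugate to
such a $K$.

In the formulas above put $q=1$ and
$$x_i=x-i,\quad z^+=z+1,\quad \bar R=\frac R{x-u+1},\quad
\rho=\frac{x-u-1}{x-u}.$$
Then (\ref{Lap}) is the usual Laplace expansion for the Yangian. Lemmas 2, 3 and
4(a,b) hold with the same proofs, the denominators being products of factors
$x-u+i$. Now let $g=nN(N-1)/2$, and let $Z$ be the field generated by the
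coefficients of $t_N$.

\head{Theorem 5.} In an extension of the skew field $F$ of fractions of
$\mathcal Y$ there are elements $z_j,w_j$, $j=1,\dots,g$, such that
$B(x)=\prod(x-z_j)$ and
$$[z_i,z_j]=[w_i,w_j]=0,\qquad w_iz_j=(z_j+\delta_{ij})w_i.$$
They satisfy the Baxter equation (\ref{Bax}). The skew field $\D$ generated by
them and $Z$ is the skew field of fractions of the algebra defined over $Z$ by
the displayed relations, and $F=\D^{S_g}$.

\pf We first need an absolute value. Adjoin central indeterminates $S_{ab}$,
$a>b$, forming a lower unitriangular matrix $S$, and put $T'=ST$. This matrix
satisfies (\ref{RLL}), and its nonconstant coefficients are generators of
$\mathcal Y[S]$ whose ordered monomials form a basis. Every length
$0\le p\le Nn$ now occurs in every row, and $T'_{aa}\len{Nn}=1$. Give the
coefficient of $x^r$ in $T'_{ab}$, of length $p$, the degree
$$H'(n-r)+(Nn)^2-p^2+H(b^2-a^2)+\varepsilon_{a,p},\qquad H\gg H'\gg1.$$
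Take $\varepsilon_{a,p}=0$ for the constants $1$, and small and generic
otherwise. A commutator of two coefficients is a sum of products with the same
weight and with the total $r$ larger by one. So it has lower degree, and we
obtain an absolute value as in Lemma 1. Let $\hF$ be the completed skew field of
fractions of $\mathcal Y[S]$.

Now $G_k$ is the upper left $k\times k$ minor of $T$, which equals that of $T'$,
and $t_N$ is a constant multiple of the minor with $k=N$. It is monic of degree
$kn$. The shifts $x_i=x-i$ only add terms of lower degree to its coefficients.
The bijections $\pi_r$, $0\le r\le kn$, have lengths in $[0,Nn]$. So the slopes
are found as in Theorem 1. They are all distinct, and they exceed $1$ because
$H'$ is large.

The summand of $B$ indexed by $(J_k)$ is homogeneous. The part of its degree
proportional to $H$ is $-H\sum_k\sum_{j\in J_k}(2j-1)$ plus a constant. So again
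$G_1\cdots G_m$ dominates, and Theorem 1 holds with $\beta=1$ and
$|z_j+i|=|z_j|$ for all integers $i$.

Call $x^ry^{m-k}$ top if $r=kn$, and standard if $r<kn$. By (\ref{psi}) the
coefficient of $x^{kn}y^{m-k}$ in $\psi_a$ is $\pm\delta_{ak}$ for $a\ge1$. This
replaces Lemma 4(c). The proofs of Theorems 2 and 3 then apply, with
$x\sigma=\sigma(x+1)$. For $m=1$ the relation used in Theorem 3 becomes
$$(u-x)B(u)d_1(x)+d_1(u)B(x)=(u-x+1)d_1(x)B(u).$$

Each $\psi_a$, $a\ge0$, is a numerical polynomial plus a combination of standard
monomials. Similarly $P$ is a polynomial over $Z$ plus $\sigma$ applied to such a
combination. So all of them are determined by their vanishing at the points
$(z_j,w_j)$, and their coefficients lie in $\D$. By (\ref{Cr}) the coefficients
of $L$ lie in the skew field generated by these. Hence $F\subset\D$. The algebra
$Z[z_j,w_j^{\pm1}]$ with the displayed relations is simple, so it embeds into
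$\D$. Step 4 of Theorem 4, with $F$ in place of $F^0$, completes the proof.\QED

\section{Conclusion.}

Two questions remain outside this paper.

The first concerns particular representations. Our theorems are identities in
skew fields, and the denominators in them may vanish on a given module. This does
happen for Sklyanin's operators in the fundamental $gl_3$ chain \cite{MN}. We
make no claim about the spectrum of the $z_j$ in such modules.

The second concerns the degrees of freedom removed by the reduction in the
trigonometric case. The reduction cannot be avoided, since $Z$ and all $z_j,w_j$
have weight zero. The elements $\gamma_a$ restore the missing observables, but we
have not determined their commutation relations with the separated variables.

\end{document}
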